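# One potential suffices: a short proof that mean-based bidders learn the canonical equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Guruganesh, Liaw, Mehta and Sethi showed that mean-based bidders, after a uniform exploration phase, play the canonical equilibrium of second-price, VCG position, and two-bidder uniform first-price auctions with high probability. Their proof cuts time into recursively defined episodes and applies Azuma's inequality inductively, with a separate construction for first price. We replace both constructions by one observation: a sum of exponentials, capped at 1, does not increase in expectation. The proof is self-contained and covers all three auctions under the original hypotheses. It also gives smaller error bounds, and removes a factor $\log t$ that made the first-price bound vacuous as $t\to\infty$.

## 1. The theorem

### Model

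We use the model of [1]. There are $n\ge2$ bidders, and values and bids lie in $V=\{1/H,2/H,\dots,1\}$, where $H\ge2$. In each round the values are drawn from a fixed distribution, independently of the past.

In round $t$, bidder $i$ with value $v$ bids $b$ with probability $q_{i,t}(b\mid v)$, using fresh private randomness. The function $q_{i,t}$ is determined by the history of the earlier rounds. Ties are broken by a fresh, uniformly random priority order. We write $\mathbb E_t$ for expectation given the history of rounds $1,\dots,t$.

Let $u_{i,t}(b;v)$ be the utility that bidder $i$ would have obtained in round $t$ with value $v$ and bid $b$. It may be taken as realized or as averaged over tie-breaking. We use only means and range bounds, so the proof covers both conventions.

Rounds $1,\dots,T_0$, where $T_0\ge1$, are *exploration rounds*, in which all bids are uniform on $V$. Afterwards the bidders are *mean-based* [1, 2]: for all $t\ge T_0$ and all $i,v,b,b'$,

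$$
\sum_{s\le t}\bigl(u_{i,s}(b';v)-u_{i,s}(b;v)\bigr)>\gamma_t t
\quad\Longrightarrow\quad q_{i,t+1}(b\mid v)\le\gamma_t. \tag{M}
$$

Here $\gamma_t\to0$ and $t\gamma_t$ is nondecreasing. Nothing else is assumed about the algorithms or their feedback.

There are two settings, each with a canonical bid $\beta(v)$.

**(V) VCG position auctions, including second price.**

- There are $k<n$ positions, with click-through rates $1\ge p_1>\dots>p_k>p_{k+1}=0$ and gaps $p_j-p_{j+1}\ge\rho>0$.
- For each bidder, the $k$-th highest opposing value equals each point of $V$ with probability at least $\tau$, where $0<\tau\le H^{1-n}$.
- For $t\ge T_0$ we have $\gamma_t\le \tau\rho/(8nH)$.
- The canonical bid is $\beta(v)=v$.

The second-price auction is the case $k=1$, $p_1=\rho=1$.

**(F) First-price auctions.**

- There are $n=2$ bidders with independent values uniform on $V$, and $H$ is even.
- For $t\ge T_0$ we have $\gamma_t\le1/(4H^3)$.
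- The canonical bid is $\beta(v)=\lceil Hv/2\rceil/H$, the unique grid point in $[v/2,\,v/2+1/H)$.

### The known result

**Theorem A** ([1], Theorems 3.1, 4.1 and 4.3 of the arXiv version). *In each round $t>T_0$, each bidder with any given value $v$ bids $\beta(v)$ with probability at least $1-H\gamma_t-\varepsilon$, where $\varepsilon$ is as follows.*

*In (V), provided $e^{-x}\le1/2$,*
$$
\varepsilon=4e^{-x},\qquad x=\frac{\tau^2\rho^2T_0}{32n^2H^2}.
$$

*In (F),*
$$
\varepsilon=\exp\Bigl(-\frac{\theta T_0}{32H^4}\Bigr)\frac{\log t}{\log(1+\theta)},\qquad \theta=\frac{H-1}{4H^3+1}.
$$

The difficulty is a circularity. The canonical bid keeps its lead in cumulative utility as long as the opponents mostly bid canonically, and they do so as long as it keeps its lead.

The proof in [1] first applies a Chernoff bound to the exploration phase. It then defines episodes by an implicit recursion involving $\gamma_t$, shows that the lead survives within each episode, renews the lead by Azuma's inequality, and sums the errors by induction. In (V) the survival step uses weak dominance. Setting (F) therefore needs a different recursion and a second induction.

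I know of no other proof of Theorem A. Deng, Hu, Lin and Zheng [3] extend the episode technique to first-price auctions with fixed values. Bichler, Durmann and Oberlechner [4] generalize it to prove convergence to correlated rationalizable actions in finite games. That conclusion cannot select the truthful equilibrium, since untruthful equilibria are also rationalizable. Indeed, with fixed values and no exploration phase, bidders need not learn to be truthful [5].

### What is new

The main contribution is the argument of Section 3, which resolves the circularity for all three auctions at once. The resulting proof of Theorem A uses no episodes, stopping times or quoted concentration inequalities.

It also proves a stronger statement. Define the following parameters.

| Setting | $\mu$ | $\lambda$ | $\delta:=nH^2e^{-\lambda\mu T_0/4}$ |
|---|---|---|---|
| (V) | $\tau\rho/(2nH)$ | $1/2$ | $nH^2\exp\bigl(-\tau\rho T_0/(16nH)\bigr)$ |
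| (F) | $1/(2H^2)$ | $\mu/2$ | $2H^2\exp\bigl(-T_0/(32H^4)\bigr)$ |

In both settings, $\gamma_t\le\mu/4$ for $t\ge T_0$.

A *deviation* is a triple $d=(i,v,b)$ with $b\ne\beta(v)$. There are at most $nH^2$ deviations. For $t\ge T_0$, call round $t+1$ *settled* if $q_{i,t+1}(b\mid v)\le\gamma_t$ for every deviation. Whether a round is settled is determined before it is played.

**Theorem B.** *In (V) and (F), each round after $T_0$ is settled with probability at least $1-\delta$. In fact, with probability at least $1-\delta$, all these rounds are settled, and so $q_{i,t}(\beta(v)\mid v)\to1$ for all $i$ and $v$.*

Section 4 checks that the first sentence implies Theorem A with its exact constants.

**Credit.** The one-round estimates in Section 2 are essentially those of [1], and are reproved here in full. Exponential potentials are a classical tool of drift analysis [6]. Controlling score differences by martingales is also familiar from work on the stability of strict equilibria under regularized learning [7].

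## 2. One round

For a deviation $d=(i,v,b)$, define the advantage of the canonical bid in round $t$, and its cumulative lead, by

$$
X_t^d=u_{i,t}(\beta(v);v)-u_{i,t}(b;v),\qquad S_t^d=\sum_{s\le t}X_s^d.
$$

**Lemma.** *Let $X=X_{t+1}^d$. Then $0\le X\le1$ in (V), and $|X|\le1$ in (F). If round $t+1$ is an exploration round or is settled, then $\mathbb E_tX\ge\mu$.*

**Proof for (V).** Let $m_j$ be the $j$-th highest opposing bid. A bidder ranked $r\le k$ receives value $p_rv$ and makes the VCG payment $\sum_{j=r}^k(p_j-p_{j+1})m_j$. Her utility is therefore

$$
\sum_{j=1}^k(p_j-p_{j+1})(v-m_j)\,\mathbf 1\{\text{her rank is at most }j\}.
$$

Truthful bidding maximizes every summand, since it makes the indicator 1 when $v>m_j$ and 0 when $v<m_j$. Hence $0\le X\le p_1\le1$.

Suppose $m_k=b$. If $b>v$ and she has the highest priority, bidding $b$ incurs a negative $k$-th summand. If $b<v$ and she has the lowest priority, bidding $b$ forgoes a positive one. In either case the priority event has probability $1/n$, and the loss is at least $\rho/H$. Thus

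$$
\mathbb E_tX\ge\frac{\rho}{nH}\,\mathbb P_t(m_k=b).
$$

In an exploration round, all opponents bid $b$ with probability $H^{1-n}\ge\tau$. In a settled round, the $k$-th highest opposing value is $b$ with probability at least $\tau$. Given the values, all opponents then bid truthfully with probability at least $1-nH\gamma_t\ge1/2$. So $\mathbb P_t(m_k=b)\ge\tau/2$ in both cases, as required.

**Proof for (F).** Both utilities lie in $[v-1,v]$, so $|X|\le1$.

Put $w=Hv$ and $a^*=\lceil w/2\rceil$. Suppose first that the opposing bid is uniform on $\{1/H,\dots,M/H\}$, where $M\in\{H/2,H\}$. Bidding $a/H$ then has expected utility $g(a)/(MH)$, where

$$
g(a)=(w-a)\min\{M,\;a-\tfrac12\}.
$$

Compare $g$ with the parabola $f(a)=(w-a)(a-\frac12)$. Since $a^*\le\min\{M,w\}$, we have $g(a^*)=f(a^*)\ge0$. The vertex $w/2+1/4$ of $f$ is at distance $1/4$ from $a^*$, and at distance at least $3/4$ from every other integer. So for $a\neq a^*$:

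- if $a\le w$, then $g(a)\le f(a)\le f(a^*)-(\frac9{16}-\frac1{16})=g(a^*)-\frac12$;
- if $a>w$, then $g(a)\le-\frac12\le g(a^*)-\frac12$.

The expected advantage is thus at least $1/(2MH)$. Taking $M=H$ handles exploration rounds.

An opponent who uses $\beta$ bids uniformly with $M=H/2$, which gives an expected advantage of at least $1/H^2$. In a settled round her actual bid differs from her canonical bid with probability at most $H\gamma_t$. Such a difference changes $X$ by at most 2. Hence

$$
\mathbb E_tX\ge \frac1{H^2}-2H\gamma_t\ge\mu. \qquad\blacksquare
$$

## 3. All rounds: proof of Theorem B

Define the potential

$$
\Phi_t=\sum_d\exp\bigl(\lambda(\mu t/4-S_t^d)\bigr).
$$

**The potential shrinks in expectation in exploration rounds and settled rounds.** Let round $t+1$ be such a round, and let $X=X^d_{t+1}$. The lemma gives $\lambda\,\mathbb E_tX^2\le\frac12\mathbb E_tX$. In (V) this holds because $X^2\le X$, and in (F) because $\lambda X^2\le\mu/2$. Since $e^{-y}\le1-y+y^2$ for $|y|\le1$,

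$$
\mathbb E_te^{-\lambda X}\le1-\tfrac\lambda2\,\mathbb E_tX\le e^{-\lambda\mu/2}.
$$

Applying this to each term of the potential gives

$$
\mathbb E_t\Phi_{t+1}\le e^{-\lambda\mu/4}\,\Phi_t. \tag{1}
$$

As $\Phi_0\le nH^2$, the $T_0$ exploration rounds yield $\mathbb E\,\Phi_{T_0}\le\delta$.

**If $t\ge T_0$ and $\Phi_t<1$, then round $t+1$ is settled.** Every term of $\Phi_t$ is then below 1. So $S_t^d>\mu t/4\ge\gamma_tt$ for every $d$, and (M) applies.

**The capped potential does not increase in expectation.** Let $\Psi_t=\min\{1,\Phi_t\}$. For every $t\ge T_0$,

$$
\mathbb E_t\Psi_{t+1}\le\Psi_t. \tag{2}
$$

If $\Phi_t<1$, the next round is settled and (2) follows from (1). If $\Phi_t\ge1$, the right side is 1 and (2) is trivial.

Taking expectations in (2), we get for every $t\ge T_0$

$$
\mathbb P(\text{round }t+1\text{ is not settled})\le\mathbb P(\Psi_t=1)\le\mathbb E\,\Psi_t\le\mathbb E\,\Psi_{T_0}\le\delta.
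$$

This is the first assertion of Theorem B, and it is all that Theorem A needs.

For the second assertion we use Ville's inequality [8]: a nonnegative supermartingale ever reaches level 1 with probability at most its initial expectation. By (2), it applies to $(\Psi_t)_{t\ge T_0}$. So with probability at least $1-\delta$, we have $\Phi_t<1$ for all $t\ge T_0$. $\blacksquare$

## 4. Recovering the constants of Theorem A

Fix $t>T_0$. Values are independent of the past, so bidder $i$ with value $v$ bids canonically in round $t$ with probability $\mathbb E\,q_{i,t}(\beta(v)\mid v)$. By Theorem B, this is at least

$$
1-(H-1)\gamma_{t-1}-\delta. \tag{3}
$$

It remains to compare the two error terms with those of Theorem A.

**$\delta\le\varepsilon$ in (V).** Put $N=nH^2$. Since $\tau\rho\le1/H$,

$$
\frac{\tau\rho T_0}{16nH}=\frac{2nH}{\tau\rho}\,x\ge Nx.
$$

Using $e^{-x}\le1/2$, we obtain $\delta\le Ne^{-Nx}\le N2^{1-N}e^{-x}\le e^{-x}\le\varepsilon$.

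**$\delta\le\varepsilon$ in (F).** We have $\theta\le1/(4H^2)$ and $t\ge2$, so

$$
\frac{\log t}{\log(1+\theta)}\ge\frac{\ln2}{\theta}\ge2H^2.
$$

Since also $\theta\le1$, it follows that $\varepsilon\ge2H^2\exp(-T_0/(32H^4))=\delta$.

**The index of $\gamma$.** We may assume $\delta<1$, since otherwise $\varepsilon\ge1$ and there is nothing to prove. As $\lambda\mu/4\le1/(32H)$ and $nH^2\ge8$, this forces $T_0\ge H$. Hence $t>H$, and monotonicity of $t\gamma_t$ gives

$$
(H-1)\gamma_{t-1}\le(H-1)\frac{t}{t-1}\,\gamma_t\le H\gamma_t.
$$

So (3) is at least $1-H\gamma_t-\varepsilon$, which proves Theorem A. $\blacksquare$

## 5. Remarks on the bounds

**First price.** For fixed $T_0$, the term $\varepsilon$ in Theorem A tends to infinity with $t$, so that statement does not give convergence. Our $\delta$ is independent of $t$. Its exponent is also of order $T_0/H^4$ rather than $T_0/H^6$.

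**Second price and VCG.** Our exponent is linear in $\tau\rho$ rather than quadratic. This matters because $\tau\le H^{1-n}$.

For second price, the exponent cannot in general be improved by more than a factor $O(nH)$. To see this, take independent uniform values, so that $\tau=H^{1-n}$. Let each bidder choose the lowest bid of maximum cumulative utility, a rule that satisfies (M). With probability $(1-\tau)^{T_0}\ge e^{-2\tau T_0}$, there is no exploration round in which all opponents of bidder 1 bid $1/H$. On that event, at value $2/H$ no bid has positive cumulative utility, and bid $1/H$ has cumulative utility zero. She therefore underbids at that value, and round $T_0+1$ is not settled.

**All deviations at once.** The induction in [1] needs a lead over every deviation simultaneously, while its displayed concentration bounds are for one deviation at a time. The sum defining $\Phi_t$ accounts for all deviations, and Section 4 shows that the published constants remain valid.
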